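# A SHORT PROOF OF THE CHRIST–KARADZHOV–MÜLLER THEOREM ON LOCAL NONSOLVABILITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Christ, Karadzhov and Müller found infinite dimensional families of locally nonsolvable operators with double characteristics in the plane. A self-contained proof of their theorem is given, in which the Fredholm alternative for one compact operator replaces the asymptotic analysis of eigenvalues. The exceptional set in their companion theorem for operators of odd type is shown to be empty.

## 1. INTRODUCTION

Local solvability of a linear differential operator $L$ at $0$ means that on some open neighborhood $V$ of $0$, the equation $Lu=f$ has a distribution solution whenever $f\in C_0^\infty(V)$. In the presence of double characteristics this property can depend delicately on lower order terms. A basic example in $\mathbf R^2$ is
$$L=X^2+Y^2+ia(x)[X,Y],\qquad X=\partial_x,\quad Y=x^{m-1}\partial_t, \tag{1.1}$$
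where $m\ge2$ is an integer and $a\in C^\infty$ is real valued.

The study of constant $a$ goes back to Grushin [6], Gilioli and Treves [4], and Menikoff [8]. Let $\Sigma_m$ be the set of real constants $a$ for which (1.1) is not locally solvable at $0$. Variable coefficients were treated by Christ, Karadzhov and Müller [2], who built on a three-dimensional analysis in [1]. Our purpose is to give a simpler proof of their main result.

**Theorem 1.1** ([2]). *For the operators (1.1) the following hold.*

- *The Taylor series of $a$ at $0$ determines whether $L$ is locally solvable at $0$.*
- *The set $\Sigma_m$ is discrete and not empty.*
- *$L$ is locally solvable at $0$ whenever $a(0)\notin\Sigma_m$.*
- *Let $m$ be even and $b\in\Sigma_m$. There are real polynomials $P_j$, depending only on $m$ and $b$, such that an operator with $a(0)=b$ fails to be locally solvable at $0$ exactly when*
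$$a^{(2j)}(0)=P_j\big(a^{(1)}(0),\dots,a^{(2j-1)}(0)\big)\qquad\text{for all } j\ge1. \tag{1.2}$$

The next statement is proved in [2] for $m=3$. For odd $m\ge5$ the result there leaves room for up to $m-3$ free Taylor coefficients. In fact there are none.

**Theorem 1.2.** *Let $m\ge3$ be odd. Then $L$ fails to be locally solvable at $0$ exactly when $a(0)\in\Sigma_m$ and $a^{(j)}(0)=0$ for all $j\ge1$.*

Separation of variables leads to a family of Schrödinger operators $B_\varepsilon$ on the line. The proof of Theorem 1.1 in [2], the only earlier one known to us, isolates a small eigenvalue of $B_\varepsilon$ and establishes its full asymptotic expansion. It uses essential selfadjointness, Kato's theory of analytic families, and exponentially weighted resolvent estimates, and it refers to [1] for five lemmas. The shortcuts indicated in a footnote of [2] still pass through the eigenvalue and its expansion. Later work on hypoellipticity for related classes [9], [10] uses pseudodifferential calculus.

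Here the spectrum of $B_\varepsilon$ plays no part. We try to solve $B_\varepsilon\Phi=0$ in powers of $\varepsilon$, and each outcome settles the question directly.

- If the construction stops, pairing an arbitrary function with the last approximate solution gives the a priori estimate for solvability.
- If it never stops, finitely many fixed Schwartz functions on $\mathbf R^2$ violate a dilated form of Hörmander's inequality.

Only $B_0$ is ever inverted, and the one decay estimate needed follows from the maximum principle.

Several ingredients are borrowed. The rescaling, the power series ansatz, the role of parity, and the use of duality and of Hörmander's inequality come from [1], [2]. Reading a coupling constant off the spectrum of a compact operator is the Birman–Schwinger principle. That formal null solutions govern the growth of an inverse is familiar for analytic Fredholm families [5], and (2.6) below is a rank one instance of Grushin's bordering device. Dilating a Schwartz null function is standard for homogeneous operators [3], and is applied to flat perturbations in [1, Proposition 6.2]. We do not rely on the results of these papers. Beyond textbook analysis we quote only Hörmander's inequality, stated in Section 3.

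## 2. SOLVABILITY AND FORMAL OBSTRUCTIONS

The problem is local, so we take $a\in C_0^\infty(\mathbf R)$. Write $b=a(0)$ and $a_j=a^{(j)}(0)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. Function spaces on the line, including the Schwartz space $\mathcal S$, are real. Our ordinary differential operators have real coefficients, so the estimates extend to complex valued functions.

Set
$$L_\varepsilon=\partial_x^2+x^{2m-2}\partial_t^2+i(m-1)a(\varepsilon x)x^{m-2}\partial_t,$$
$$B_\varepsilon=-\partial_y^2+y^{2m-2}+(m-1)a(\varepsilon y)y^{m-2}.$$
These operators are formally selfadjoint, $L_1=L$, and for $s>0$,
$$L_\varepsilon\big[e^{is^mt}u(sx)\big]=-s^2e^{is^mt}(B_{\varepsilon/s}u)(sx). \tag{2.1}$$
The reflection $t\mapsto-t$ replaces $a$ by $-a$.

Let $\mathcal H=\{u\in H^1(\mathbf R):y^{m-1}u\in L^2\}$, with inner product
$$(u,v)_{\mathcal H}=\int(u'v'+y^{2m-2}uv)\,dy.$$
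From $\|u\|^2=-2\langle yu,u'\rangle\le2(\|u\|+\|y^{m-1}u\|)\|u'\|$ we get $\|u\|\le3\|u\|_{\mathcal H}$, so $\mathcal H$ is a Hilbert space. Define bounded operators $J:L^2\to\mathcal H$ and $K:\mathcal H\to\mathcal H$ by
$$(Jf,v)_{\mathcal H}=\langle f,v\rangle,\qquad Ku=(m-1)J(y^{m-2}u).$$
Integration by parts gives
$$JB_0u=(I+bK)u\qquad\text{for } u\in\mathcal S. \tag{2.2}$$
Put $N_b=\ker(I+bK)$.

**Lemma 2.1.** *$K$ is compact and selfadjoint. The set $\{b\in\mathbf R:N_b\ne0\}$ is nonempty and has no finite accumulation point. For even $m$ it lies in $(-\infty,0)$.*

*Proof.* The map $u\mapsto y^{m-2}u$ is compact from $\mathcal H$ to $L^2$: its truncation to $|y|\le\rho$ is compact by Rellich's theorem, and the remainder has norm at most $1/\rho$. Thus $K$ is compact. The form $(Ku,v)_{\mathcal H}=(m-1)\int y^{m-2}uv\,dy$ is symmetric, is not identically zero, and is nonnegative for even $m$. The set in question consists of the numbers $-1/\kappa$, where $\kappa$ runs over the nonzero eigenvalues of $K$. The spectral theorem gives all the assertions. □

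**Lemma 2.2.** *If $u\in\mathcal H$, $f\in\mathcal S$ and $(I+bK)u=Jf$, then $u\in\mathcal S$ and $B_0u=f$. Consequently $N_b$ is the nullspace of $B_0$ in $\mathcal S$, and $\dim N_b\le1$.*

*Proof.* Write $B_0=-\partial_y^2+q$, where the polynomial $q$ tends to $+\infty$ as $|y|\to\infty$. Testing against $C_0^\infty$ gives $B_0u=f$, so $u$ is smooth. Also $u\to0$ at infinity, since $u\in H^1$.

Given $p\ge1$, choose $\rho>0$ so that $q>0$ and $B_0|y|^{-p}\ge|f|$ for $|y|\ge\rho$. For large $C$ the two functions $w=C|y|^{-p}\pm u$ are nonnegative at $|y|=\rho$, tend to $0$ at infinity, and satisfy $B_0w\ge0$ for $|y|\ge\rho$. At a negative minimum in this region we would have $B_0w<0$. Hence $|u|\le C|y|^{-p}$ there.

So $u$ and $u''=qu-f$ decrease rapidly. So does $u'$, because $|u'(y)|\le|u(y+1)-u(y)|+\sup_{[y,y+1]}|u''|$. Differentiating the equation now gives $u\in\mathcal S$.

Taking $f=0$ and using (2.2) identifies $N_b$. The Wronskian of two of its elements is constant and tends to $0$ at infinity, so they are linearly dependent. □

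Suppose that $N_b\ne0$, and let $\psi\in N_b$ have $\|\psi\|=1$. Since $(Jf,\psi)_{\mathcal H}=\langle f,\psi\rangle$, the Fredholm alternative and Lemma 2.2 show that the conditions
$$B_0Rf=f-\langle f,\psi\rangle\psi,\qquad\langle Rf,\psi\rangle=0$$
determine a unique linear map $R:\mathcal S\to\mathcal S$. For $j\ge1$ let $\beta_j=(m-1)a_jy^{m-2+j}/j!$, the coefficient of $\varepsilon^j$ in the Taylor series of $B_\varepsilon$. Starting from $\varphi_0=\psi$, define for $n\ge1$
$$r_n=\sum_{j=1}^n\beta_j\varphi_{n-j},\qquad \omega_n=\langle r_n,\psi\rangle,\qquad\varphi_n=-Rr_n. \tag{2.3}$$

We call $a$ *unobstructed* if $N_b\neq0$ and all $\omega_n$ vanish, and *obstructed* otherwise. This depends only on the Taylor series of $a$ at $0$.

If $\omega_k=0$ for $1\le k<n$, then $B_0\varphi_k+r_k=0$ for those $k$. Collecting powers of $\varepsilon$, we find that $\Phi_\varepsilon=\sum_{k=0}^{n-1}\varepsilon^k\varphi_k$ satisfies
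$$B_\varepsilon\Phi_\varepsilon=\varepsilon^nr_n+O(\varepsilon^{n+1})\qquad\text{in every seminorm of }\mathcal S. \tag{2.4}$$
The error bound holds because $\varphi_k\in\mathcal S$, while $a(\varepsilon y)-\sum_{j=0}^na_j(\varepsilon y)^j/j!$ and each of its $y$-derivatives are $O\big(\varepsilon^{n+1}(1+|y|)^{n+1}\big)$ for $0<\varepsilon\le1$.

**Lemma 2.3.** *If $N_b\ne0$, then*
$$\omega_n=c_na_n+Q_n(a_1,\dots,a_{n-1}),\qquad c_n=\frac{m-1}{n!}\int y^{m-2+n}\psi^2\,dy,$$
*where the real polynomials $Q_n$ depend only on $m$ and $b$. If $m$ is even, then $c_n>0$ for even $n$, and $\omega_n=0$ for odd $n$.*

*Proof.* By (2.3) and induction, $\varphi_k$ is a polynomial in $a_1,\dots,a_k$ whose coefficients lie in $\mathcal S$ and depend only on $m$ and $b$. In $r_n$ the number $a_n$ occurs only in the term $\beta_n\psi$. This gives the formula, and the positivity of $c_n$ when $m$ and $n$ are even.

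For even $m$ the reflection $y\mapsto-y$ commutes with $B_0$. Hence $\psi$ is even or odd, and by uniqueness $R$ preserves parity. Since $\beta_j$ has the parity of $j$, induction shows that $r_n\psi$ and $\varphi_n\psi$ have the parity of $n$. So $\omega_n=0$ for odd $n$. □

**Proposition 2.4.** *If both $a$ and $-a$ are obstructed, then $L$ is locally solvable at $0$.*

*Proof.* If $N_b=0$, put $n=0$ and $r=0$. Otherwise let $n$ be the first index with $\omega_n\ne0$, and put $r=r_n$. For $u\in\mathcal S$ and $0<\varepsilon\le1$,
$$|\langle u,r\rangle|\le C\varepsilon^{-n}\|B_\varepsilon u\|+C\varepsilon\|u\|. \tag{2.5}$$
This is trivial in the first case. In the second it follows from (2.4) and $\langle u,B_\varepsilon\Phi_\varepsilon\rangle=\langle B_\varepsilon u,\Phi_\varepsilon\rangle$.

Write $u=v+w$, with $w\in N_b$ and $v$ orthogonal to $N_b$ in $\mathcal H$. Compactness of $K$ and (2.2) give $\|v\|_{\mathcal H}\le C\|(I+bK)u\|_{\mathcal H}\le C\|B_0u\|$. The functional $\langle\cdot,r\rangle$ is injective on $N_b$, so $\|w\|_{\mathcal H}\le C|\langle u-v,r\rangle|$. Therefore
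$$\|u\|_{\mathcal H}\le C\|B_0u\|+C|\langle u,r\rangle|. \tag{2.6}$$
Moreover $\|(B_\varepsilon-B_0)u\|\le C\varepsilon\|y^{m-1}u\|\le C\varepsilon\|u\|_{\mathcal H}$. Insert this and (2.5) into (2.6), and absorb the terms $C\varepsilon\|u\|_{\mathcal H}$. For all small $\varepsilon>0$ we obtain
$$\|u\|\le C\varepsilon^{-n}\|B_\varepsilon u\|. \tag{2.7}$$
After increasing $n$, the same estimate holds for $-a$.

The Fourier transform in $t$ turns $L$ into
$$A_\tau=\partial_x^2-\tau^2x^{2m-2}-(m-1)\tau a(x)x^{m-2}.$$
By (2.1), the estimates (2.7) for $\pm a$, taken at $\varepsilon=|\tau|^{-1/m}$, give
$$\|u\|\le C(1+|\tau|)^n\|A_\tau u\| \tag{2.8}$$
for $|\tau|$ larger than some $\tau_0$. For $|\tau|\le\tau_0$ and $u\in C_0^\infty(-\delta,\delta)$ with $\delta\le1$, Poincaré's inequality gives
$$\|u\|\le4\delta^2\|u''\|\le4\delta^2\big(\|A_\tau u\|+C\|u\|\big).$$
Fixing $\delta$ small, we have (2.8) for all such $u$ and all $\tau$.

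Let $V=(-\delta,\delta)\times\mathbf R$. By Plancherel's theorem, $\|g\|\le C\|Lg\|_{H^n}$ for $g\in C_0^\infty(V)$. Given $f\in L^2(V)$, the Hahn–Banach theorem extends $Lg\mapsto\langle g,f\rangle$ to a bounded functional on $H^n(\mathbf R^2)$. Since $L=L^*$, the element of $H^{-n}$ representing this functional solves $Lu=f$ in $V$. □

## 3. NONSOLVABILITY

We use the following general consequence of the Baire category theorem [7, Lemma 6.1.2]. *If a differential operator $L$ with smooth coefficients is locally solvable at $0$, then there are an open neighborhood $U$ of $0$ and constants $C,k$ such that*
$$|\langle g,h\rangle|\le C\|h\|_{C^k}\|L^*g\|_{C^k}\qquad\text{for all } g,h\in C_0^\infty(U). \tag{3.1}$$

**Proposition 3.1.** *If $a$ or $-a$ is unobstructed, then $L$ is not locally solvable at $0$.*

*Proof.* Reflecting $t$ if necessary, assume that $a$ is unobstructed. Suppose that (3.1) holds. The dilation $D_\varepsilon(x,t)=(\varepsilon x,\varepsilon^mt)$ satisfies $L_\varepsilon(g\circ D_\varepsilon)=\varepsilon^2(Lg)\circ D_\varepsilon$. Changing variables in (3.1) therefore gives, for $0<\varepsilon\le1$ and $M=2mk+m+3$,
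$$|\langle g,h\rangle|\le C\varepsilon^{-M}\|h\|_{C^k}\|L_\varepsilon g\|_{C^k}\qquad\text{for all } g,h\in C_0^\infty(D_\varepsilon^{-1}U). \tag{3.2}$$

Take $n=M+1$ in (2.4), fix a nonzero $\eta\in C_0^\infty(1,2)$, and set
$$G_\varepsilon(x,t)=\int_1^2e^{is^mt}\,\Phi_{\varepsilon/s}(sx)\,\eta(s)\,ds=\sum_{j=0}^{n-1}\varepsilon^jg_j(x,t).$$
The functions $g_j$ do not depend on $\varepsilon$. The Fourier transform of $g_j$ in $t$ is $\varphi_j(\tau^{1/m}x)$ times a nonzero function of $\tau$ in $C_0^\infty(1,2^m)$. So each $g_j$ is a Schwartz function on $\mathbf R^2$, and $g_0\ne0$. By (2.1) and (2.4), $\|L_\varepsilon G_\varepsilon\|_{C^k}=O(\varepsilon^n)$.

Choose $\chi\in C_0^\infty(U)$ equal to $1$ near $0$, and put $\chi_\varepsilon=\chi\circ D_\varepsilon$. Each derivative of $\chi_\varepsilon$ is bounded uniformly in $\varepsilon$. The coefficients of $[L_\varepsilon,\chi_\varepsilon]$ vanish for $|(x,t)|\le c/\varepsilon$, and they and their derivatives are $O((1+|x|)^{2m-2})$ uniformly in $\varepsilon$. Since the $g_j$ are Schwartz functions, $[L_\varepsilon,\chi_\varepsilon]G_\varepsilon$ is also $O(\varepsilon^n)$ in $C^k$. Hence
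$$\|L_\varepsilon(\chi_\varepsilon G_\varepsilon)\|_{C^k}=O(\varepsilon^{M+1}).$$

Fix $h\in C_0^\infty(\mathbf R^2)$ with $\langle g_0,h\rangle\ne0$. For small $\varepsilon$ we may apply (3.2) to $h$ and $g=\chi_\varepsilon G_\varepsilon$. As $\varepsilon\to0$ the left side tends to $|\langle g_0,h\rangle|$ and the right side tends to $0$, a contradiction. □

*Proof of Theorem 1.1.* By Propositions 2.4 and 3.1,
$$L\text{ is not locally solvable at }0\iff a\text{ or }-a\text{ is unobstructed}. \tag{3.3}$$
This proves the first assertion.

For a coefficient that is constant near $0$, all $\beta_j$ vanish, and hence so do all $\omega_n$. Thus
$$\Sigma_m=\{b:N_b\ne0\text{ or }N_{-b}\ne0\}.$$
The second assertion now follows from Lemma 2.1, and the third from (3.3).

Let $m$ be even and $a(0)=b\in\Sigma_m$. By Lemma 2.1 there is exactly one sign $\sigma$ with $N_{\sigma b}\ne0$, so $L$ is nonsolvable exactly when $\sigma a$ is unobstructed. Apply Lemma 2.3 to $\sigma a$. The conditions $\omega_n=0$ hold automatically for odd $n$. For $n=2j$ they are the equations (1.2), with
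$$P_j(z)=-\sigma\,Q_{2j}(\sigma z)/c_{2j},\qquad z\in\mathbf R^{2j-1},$$
where $c_{2j}$ and $Q_{2j}$ are those belonging to $\sigma b$. □

## 4. THE CASE OF ODD $m$

This section is needed only for Theorem 1.2. In [2] the moments of $\psi^2$ are studied through a three-term recurrence, which does not exclude the vanishing of a few of them. We compare $\psi$ with its reflection instead.

**Lemma 4.1.** *If $m$ is odd and $N_b\ne0$, then $c_n\ne0$ for every $n\ge1$.*

*Proof.* For odd $n$ the exponent $m-2+n$ is even, so $c_n>0$.

To treat even $n$, put $T=-\partial_y^2+y^{2m-2}$, $\gamma=-(m-1)b$ and $\tilde\psi(y)=\psi(-y)$. Then
$$T\psi=\gamma y^{m-2}\psi,\qquad T\tilde\psi=-\gamma y^{m-2}\tilde\psi.$$
Consider
$$F(\rho)=\gamma\int_\rho^\infty y^{m-2}(\psi^2-\tilde\psi^2)\,dy,\qquad\rho\ge0.$$
This function decreases rapidly at infinity, and $F(0)=\langle T\psi,\psi\rangle>0$. In particular $\gamma\ne0$.

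We claim that $F\ge0$. Otherwise $F$ has a negative minimum at some $\rho>0$. There $F'(\rho)=0$, so $\psi(\rho)=\sigma\tilde\psi(\rho)$ for some sign $\sigma$. The function $w=\psi-\sigma\tilde\psi$ vanishes at $\rho$ and satisfies $Tw=\gamma y^{m-2}(\psi+\sigma\tilde\psi)$. Hence
$$F(\rho)=\int_\rho^\infty w\,Tw\,dy=\int_\rho^\infty\big((w')^2+y^{2m-2}w^2\big)\,dy\ge0,$$
a contradiction.

For even $n\ge2$ it follows that
$$\gamma\int_{\mathbf R}y^{m-2+n}\psi^2\,dy=-\int_0^\infty\rho^nF'(\rho)\,d\rho=n\int_0^\infty\rho^{n-1}F(\rho)\,d\rho>0.\qquad\square$$

*Proof of Theorem 1.2.* If $a(0)\in\Sigma_m$ and $a_j=0$ for all $j\ge1$, then $L$ is nonsolvable by the first assertion of Theorem 1.1.

Conversely, let $L$ be nonsolvable. Then $a(0)\in\Sigma_m$, and by (3.3) we may assume, after a change of sign, that $a$ is unobstructed. Suppose that $n\ge1$ is the first index with $a_n\ne0$. Then (2.3) gives $r_n=\beta_n\psi$, so $\omega_n=c_na_n\ne0$ by Lemma 4.1, a contradiction. □
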